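\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hypoellipticity with loss of derivatives by a complex weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=\partial_z+i\bar z\partial_t$ on $\C\times\R$ and let
$E_k=-\bar L|z|^{2k}L-L\bar L$. Kohn proved that this sum of squares of
complex vector fields is hypoelliptic and loses exactly $k-1$ derivatives in
the Sobolev norms. We give a short proof, valid for all $k\ge0$, all real
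Sobolev indices and all distribution solutions. A dyadic piece of the
solution is multiplied by a complex weight which is almost a CR function
near $z=0$. One integration by parts then leaves a single error term, which
is absorbed. There is no induction on the Sobolev index and no separate
treatment of the region where $E_k$ is subelliptic.
\end{abstract}

\section{Introduction}

A differential operator $E$ is \emph{hypoelliptic} if every distribution $u$
is smooth on each open set on which $Eu$ is smooth. The regularity of $u$ is
compared with that of $Eu$ through the estimates
\begin{gather}
\label{sup}
\sum_{|\alpha|\le p}\sup_U|D^\alpha u|\le
C\Big(\sum_{|\beta|\le q}\sup_{U'}|D^\beta Eu|+\|u\|_{-s_0}\Big),\\
\label{sob}
\|\varrho u\|_{s_1}\le C\big(\|\varrho'Eu\|_{s_2}+\|u\|_{-s_0}\big),
\end{gather}
for $u\in C_0^\infty(\R^n)$. Here $U\Subset U'$ are bounded open sets,
$\varrho,\varrho'\in C_0^\infty$ with $\varrho'=1$ near $\supp\varrho$,
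$\|\cdot\|_s$ is the norm of $H^s$, and $\|\cdot\|=\|\cdot\|_0$. The least
possible values of $q-p$ and of $s_2-s_1$, for large $s_0$, are the numbers
of derivatives that $E$ \emph{loses} in the sup norms and in the Sobolev norms.

Let $E=\sum X_j^*X_j$, where the $X_j$ are smooth vector fields which,
together with their iterated brackets, span the tangent space. Put
$Q(u)=\sum\|X_ju\|^2$. For real fields H\"ormander [H1] established the
subelliptic estimate
\begin{equation}\label{sub}
\|u\|_\varepsilon^2\le C\big(Q(u)+\|u\|^2\big),\qquad u\in C_0^\infty(U),
\end{equation}
with some $\varepsilon>0$, and hypoellipticity follows. Answering a question
of Siu, Kohn [K2] showed that complex fields behave differently. His
examples, on $\R^3=\C_z\times\R_t$ and for integers $k\ge0$, are
\[
L=\partial_z+i\bar z\partial_t,\qquad X_1=\bar z^kL,\qquad X_2=\bar L,
\qquad E_k=X_1^*X_1+X_2^*X_2 .
\]

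The hard part of his work is localization. When derivatives are lost, the
commutator of $E_k$ with a cutoff function is larger than the quantity being
estimated. Kohn controls it by a long chain of microlocal estimates with
subelliptic multipliers. Bove, Derridj, Kohn and Tartakoff [BDKT] condensed
this into a simultaneous estimate of eight norms followed by an iteration,
and Khanh, Pinton and Zampieri [KPZ] extended that argument. A second method
([DT], [T], [BDKT]) uses balanced localizations of the powers of
$\partial_t$ and a recursion. Parenti and Parmeggiani [PP2] gave a proof
based on their pseudodifferential theory [PP1], and Chinni [Cn] gave one
based on Sj\"ostrand's FBI techniques. The methods of [DT] and [Cn] also
yield analytic hypoellipticity, which we do not consider.

We localize with a weight instead. If $v$ has frequency of size $\lambda$ in
$t$, then $Q(v)$ dominates $\lambda\|z^kv\|^2$. A weight $e^\Phi$ is therefore
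harmless when $|X_j\Phi|$ is much smaller than $\lambda^{1/2}|z|^k$. For $X_1$
the factor $|z|^k$ is already present. For $X_2=\bar L$ we obtain it by
making $\Phi$, near $z=0$, an almost holomorphic function of the CR function
$t+i|z|^2$. Of course $\bar L\bar\Phi$ is then not small. But if we pair
$E_ku$ with $e^{2\Phi}u$, rather than with $|e^\Phi|^2u$, then $\bar\Phi$ is
never differentiated. The price is a factor $e^{-2i\Im\Phi}$ in the energy
integral, and this factor can be kept close to $1$.

We prove the following three theorems of [K2], of which Theorem C is the
main one.

\begin{thmA}
Let $X_1,\dots,X_m$ be complex vector fields near $0\in\R^n$. If the $X_i$
and the $[X_i,X_j]$ span $\C^n$ at $0$, then \eqref{sub} holds with
$\varepsilon=\frac12$ on a neighborhood of $0$.
\end{thmA}

\begin{thmB}
The fields $\bar z^kL$, $\bar L$ and their brackets of order at most $k+1$
span the complexified tangent space. Furthermore, for $E=E_k$:
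\begin{enumerate}
\item[\rm(i)] If $k\ge1$ and $0\in U$, then \eqref{sub} fails for every
$\varepsilon>0$.
\item[\rm(ii)] If $\varrho(0)\ne0$ and $-s_0<s_1$, then \eqref{sob} requires
$s_2\ge s_1+k-1$.
\item[\rm(iii)] If $k\ge1$, $0\in U$ and $s_0\ge0$, then \eqref{sup} requires
$q\ge p+k$.
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $k\ge0$, let $s\in\R$, and let $u$ be a distribution on an open set
$U\subset\R^3$. If $E_ku\in H^s_{\rm loc}(U)$, then
$u\in H^{s-k+1}_{\rm loc}(U)$. In particular $E_k$ is hypoelliptic, and
\eqref{sob} holds with $s_2=s_1+k-1$.
\end{thmC}

Thus, as in [K2], the loss is exactly $k-1$ in the Sobolev norms and, for
$k\ge1$, at least $k$ in the sup norms. The proof of Theorem C occupies
Sections 5--7 and is independent of Sections 2 and 4. The new step is
Section 6. The only regularity theorem we quote is the elliptic one, stated
in Section 7.

\medskip\noindent\emph{Remarks.}
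Several ingredients are borrowed. The proof of Theorem A is Kohn's and is
included only for completeness. The test functions of Section 4 are his or
variants of his. Lemma \ref{basic} is a form of the known estimate without
cutoff functions ([DT], [T], [BDKT]), and its proof resembles Christ's
treatment of a model in one variable [Ch2]. For real $\Phi$, the computation
in Lemma \ref{energy} is Agmon's identity [A]. The weight $\lambda^\varphi$ is
a dyadic version of the operators of variable order of [U], which were
applied to hypoellipticity without loss in [Ch1] and [K1]. Formula
\eqref{Phi} is a truncation of the classical almost analytic extension. The
balanced localizations of [DT] also correct a cutoff function by a sum of
Taylor type, though there the corrections are differential operators.
Smoothing by a function of $\partial_t$ is used in [K2] and [BDKT].

\section{Proof of Theorem A}

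We may suppose that the coefficients have compact support. Put
$\nu^2=Q(u)+\|u\|^2$. Since $[X_i,X_i^*]$ has order one,
\[
\|X_i^*u\|^2=\|X_iu\|^2+([X_i,X_i^*]u,u)\le\nu^2+C\|u\|_{1/2}^2 .
\]
The operator $A=(1-\Delta)^{-1/2}[X_i,X_j]$ and its commutators with $X_i^*$
and $X_j^*$ have order zero. Hence
\[
\|[X_i,X_j]u\|_{-1/2}^2=(X_ju,X_i^*Au)-(X_iu,X_j^*Au)
\le C\nu\big(\nu+\|u\|_{1/2}\big).
\]
Near $0$ each $\partial/\partial x_l$ is a combination of the $X_i$ and
$[X_i,X_j]$ with smooth coefficients. So for $u$ supported there we get
$\|u\|_{1/2}^2\le C\nu(\nu+\|u\|_{1/2})$, which gives
$\|u\|_{1/2}\le C\nu$. \qed

\section{The operators $E_k$}

From now on $X_1=\bar z^kL$, $X_2=\bar L$ and
$Q(v)=\|X_1v\|^2+\|X_2v\|^2$. With $T=-i\partial_t$ we have $L^*=-\bar L$,
$[L,\bar L]=2T$ and
\[
E_k=-\bar L|z|^{2k}L-L\bar L .
\]
The first assertion of Theorem B follows from
\[
(\operatorname{ad}X_2)^kX_1=k!\,(L-2k\bar zT),\qquad
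(\operatorname{ad}X_2)^{k+1}X_1=-2(k+1)!\,T .
\]
Let $\xi=(\zeta,\tau)\in\C\times\R$ be dual to $(z,t)$. The principal symbol
of $E_k$ is $\frac14(1+|z|^{2k})|\zeta-2iz\tau|^2$, so $E_k$ is elliptic
except where $\zeta=2iz\tau$.

We write $\hat v(\xi)$ for the Fourier transform and $\tilde v(z,\tau)$ for
the partial Fourier transform in $t$, both normalized to be unitary. We fix
$\chi\in C_0^\infty(\{z\in\C:|z|<2\})$ with $\chi=1$ for $|z|\le1$. The space
of Schwartz functions on $\R^3$ which vanish for $|z|\ge R$ is denoted by
$\mathcal S_R$. Constants may depend on $k$, $R$ and the cutoff functions,
but never on the large parameters $\lambda$ and $M$. We write
$O(\lambda^{-\infty})$ for a quantity which is $O(\lambda^{-j})$ for every $j$.

\section{Loss of derivatives}

In this section we finish the proof of Theorem B. For $\lambda\ge1$ let
$h_\lambda=e^{-\lambda(|z|^2-it)}$. Then
\begin{equation}\label{h}
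\bar Lh_\lambda=0,\qquad Lh_\lambda=-2\lambda\bar zh_\lambda,\qquad
E_kh_\lambda=2(k+1)\lambda|z|^{2k}h_\lambda .
\end{equation}
Note that $|z|^{2j}h_\lambda=\lambda^{-j}G_j(\sqrt\lambda z)e^{i\lambda t}$,
where $G_j(z)=|z|^{2j}e^{-|z|^2}$.

\begin{lemma}\label{norms}
Let $\psi\in C_0^\infty(\R^3)$, let $r\in\R$ and let $j\ge0$ be an integer.
Then $\|\psi|z|^{2j}h_\lambda\|_r\le C\lambda^{r-j-1/2}$. If $\psi(0)\ne0$,
then also $\|\psi h_\lambda\|_r\ge c\lambda^{r-1/2}$ with $c>0$.
\end{lemma}

\begin{proof}
For integers $r\ge0$ the upper bound follows by differentiation. For a
negative integer $r=-n$ it follows by duality from
\[
|(\psi|z|^{2j}h_\lambda,g)|
=\lambda^{-n}|(|z|^{2j}h_\lambda,\partial_t^n(\bar\psi g))|
\le C\lambda^{-n-j-1/2}\|g\|_n .
\]
Interpolation gives it for all $r$. The lower bound then follows from
$c\lambda^{-1}\le\|\psi h_\lambda\|^2\le
\|\psi h_\lambda\|_r\|\psi h_\lambda\|_{-r}$.
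\end{proof}

\begin{proof}[Conclusion of the proof of Theorem B]
(i) Take $\psi\in C_0^\infty(U)$ with $\psi(0)\ne0$. By \eqref{h},
$|X_j(\psi h_\lambda)|\le C(1+\lambda|z|^{k+1})e^{-\lambda|z|^2}$. For
$u=\psi h_\lambda$ and $k\ge1$ the right side of \eqref{sub} is therefore
$O(\lambda^{-1})$, while the left side is at least
$c\lambda^{2\varepsilon-1}$.

(ii) Take $u=\theta h_\lambda$, where $\theta\in C_0^\infty$ equals $1$ near
$\supp\varrho'$. By \eqref{h} and Lemma \ref{norms}, the estimate \eqref{sob}
gives $\lambda^{s_1}\le C(\lambda^{s_2+1-k}+\lambda^{-s_0})$. Now let
$\lambda\to\infty$.

(iii) Take $\theta\in C_0^\infty$ equal to $1$ on $U'$, and for $b>1$ set
$u=\theta\int_1^b\lambda^{-p-1}h_\lambda\,d\lambda$. Then
$|\partial_t^pu(0)|=\log b$, and $\|u\|$ is bounded independently of $b$ by
Lemma \ref{norms}. On $U'$,
\[
E_ku=2(k+1)\int_1^b\lambda^{-p-k}G_k(\sqrt\lambda z)e^{i\lambda t}\,d\lambda .
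\]
Apply $D^\beta$ with $|\beta|\le p+k-1$. Unless
$D^\beta=\partial_t^{p+k-1}$, the new integrand is $O(\lambda^{-3/2})$. In
the remaining case the integral is bounded by
$\int_0^\infty G_k(\sqrt\lambda z)\,d\lambda/\lambda\le(k-1)!$. So if
$q\le p+k-1$, the right side of \eqref{sup} stays bounded as $b\to\infty$
and the left side does not.
\end{proof}

\section{Estimates of $\|z^kv\|$ and of $\|v\|$}

Let $\Pi_\lambda$ be the projection which multiplies $\tilde v$ by the
characteristic function of $\{\tau:|\tau|\notin[\lambda/4,4\lambda]\}$.

\begin{lemma}\label{basic}
For $\lambda\ge4$ and $v\in\mathcal S_R$,
\[
\lambda\|z^kv\|^2+\lambda^{1-k}\|v\|^2\le
C\big(Q(v)+\lambda\|\Pi_\lambda v\|^2\big).
\]
\end{lemma}

\begin{proof}
The partial Fourier transform turns $L$ and $\bar L$ into
$L_\tau=\partial_z-\tau\bar z$ and $\bar L_\tau=\partial_{\bar z}+\tau z$.
The frequencies $|\tau|\notin[\lambda/4,4\lambda]$ contribute at most
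$(R^{2k}+1)\lambda\|\Pi_\lambda v\|^2$ to the left side. By Plancherel's
theorem it thus suffices to show that
\begin{equation}\label{fibre}
|\tau|\,\|z^kw\|^2+|\tau|^{1-k}\|w\|^2\le
C\big(\|\bar z^kL_\tau w\|^2+\|\bar L_\tau w\|^2\big)
\end{equation}
for $|\tau|\ge1$ and $w\in C_0^\infty(\C)$ supported in $|z|\le R$.
Integration by parts gives
\begin{equation}\label{ibp}
\|L_\tau w\|^2=\|\bar L_\tau w\|^2+2\tau\|w\|^2 .
\end{equation}
If $\tau\le-1$, then $2|\tau|\,\|w\|^2\le\|\bar L_\tau w\|^2$ and
\eqref{fibre} follows.

Let $\tau\ge1$. Since $L_\tau$ commutes with $\bar z^k$, we may apply
\eqref{ibp} to $\bar z^kw$ and obtain
\begin{equation}\label{zk}
2\tau\|z^kw\|^2\le\|\bar z^kL_\tau w\|^2 .
\end{equation}
Next let $D=\{|z|\ge\tau^{-1/2}\}$ and
$F=\chi(\sqrt\tau z)e^{\tau|z|^2}w$. We have
$\partial_{\bar z}(e^{\tau|z|^2}w)=e^{\tau|z|^2}\bar L_\tau w$, and $F$ is
supported in the disc $\tau|z|^2\le4$. Poincar\'e's inequality on this disc
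and the identity $\|\nabla F\|=2\|\partial_{\bar z}F\|$ give
\[
\|F\|\le C\tau^{-1/2}\|\partial_{\bar z}F\|
\le C\big(\tau^{-1/2}\|\bar L_\tau w\|+\|w\|_{L^2(D)}\big).
\]
Now $|w|\le|F|$ outside $D$, and $\|w\|_{L^2(D)}\le\tau^{k/2}\|z^kw\|$. Hence
\[
\|w\|^2\le C\big(\tau^{-1}\|\bar L_\tau w\|^2+\tau^k\|z^kw\|^2\big),
\]
which together with \eqref{zk} proves \eqref{fibre}.
\end{proof}

\section{Estimate of $\|\lambda^\varphi u\|$}

\begin{defin}
A real function $\varphi\in C_0^\infty(\R^3)$ is \emph{admissible} if there is
a $\delta>0$ such that $\varphi(z,t)=\varphi(0,t)$ for $|z|<\delta$.
\end{defin}

Given an admissible $\varphi$ and $M\ge\max(1,1/\delta)$, we set
\begin{equation}\label{Phi}
\Phi=M\varphi+M\chi(Mz)\sum_{j=1}^k\frac{(i|z|^2)^j}{j!}\,\partial_t^j\varphi .
\end{equation}

\begin{lemma}\label{weight}
The function $\Phi$ is supported in $\supp\varphi$ and satisfies
\[
|\Phi-M\varphi|\le C/M,\qquad |\partial_t^j\Phi|\le C_jM,\qquad
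|X_1\Phi|+|X_2\Phi|\le CM^{k+1}|z|^k .
\]
\end{lemma}

\begin{proof}
We have $\Phi-M\varphi=M\chi(Mz)|z|^2\psi$ with a fixed smooth $\psi$
supported in $\supp\varphi$, and $|z|\le2/M$ on the support of $\chi(Mz)$.
This gives the first two inequalities and also $|\nabla\Phi|\le CM$. Hence
$|X_1\Phi|\le CM|z|^k$ everywhere, and $|\bar L\Phi|\le CM\le CM^{k+1}|z|^k$
for $|z|\ge1/M$. For $|z|<1/M$ we have $\chi(Mz)=1$ and $\varphi$ depends only
on $t$. There the sum obtained by applying
$\bar L=\partial_{\bar z}-iz\partial_t$ to \eqref{Phi} telescopes, and
\[
\bar L\Phi=-iMz\,\frac{(i|z|^2)^k}{k!}\,\partial_t^{k+1}\varphi
=O(M|z|^k). \qedhere
\]
\end{proof}

\begin{lemma}\label{energy}
Suppose that $|\Im\Phi|\le\frac14$. If $u\in\mathcal S_R$ and $v=e^\Phi u$, then
\[
Q(v)\le2\|e^\Phi E_ku\|\,\|v\|+3\sum_{j=1}^2\|(X_j\Phi)v\|^2 .
\]
\end{lemma}

\begin{proof}
Put $a_j=X_jv$ and $b_j=(X_j\Phi)v$. Then
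\[
(E_ku,e^\Phi v)=\sum_j\big(X_j(e^{-\Phi}v),X_j(e^\Phi v)\big)
=\sum_j\int e^{-2i\Im\Phi}(a_j-b_j)\overline{(a_j+b_j)} .
\]
The product $(a_j-b_j)\overline{(a_j+b_j)}$ has real part $|a_j|^2-|b_j|^2$
and modulus at most $|a_j|^2+|b_j|^2$. Since
$|e^{-2i\Im\Phi}-1|\le\frac12$, the real part of the integrand is at least
$\frac12|a_j|^2-\frac32|b_j|^2$. The lemma follows by applying the Schwarz
inequality to the left side.
\end{proof}

\begin{prop}\label{main}
Let $\varphi$ be admissible. There exist $C$ and $\lambda_0$ such that
\begin{equation}\label{carleman}
\|\lambda^\varphi u\|\le
C\big(\lambda^{k-1}\|\lambda^\varphi E_ku\|+\|u\|\big)
\end{equation}
for all $\lambda\ge\lambda_0$ and all $u\in\mathcal S_R$ with $\tilde u$
supported in $\lambda/2\le|\tau|\le3\lambda$.
\end{prop}

\begin{proof}
Take $M=\log\lambda$ in \eqref{Phi} and set $v=e^\Phi u$. For large $\lambda$,
Lemma \ref{weight} gives $|\Im\Phi|\le\frac14$ and
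$\frac12\lambda^\varphi\le|e^\Phi|\le2\lambda^\varphi$.

First we show that $\Pi_\lambda v$ is negligible. Let $N=\max|\varphi|$. The
function $g=e^\Phi-1$ is supported in $\supp\varphi$, and
$|\partial_t^jg|\le C_j\lambda^NM^j\le C_j'\lambda^{N+1}$. Hence
$|\tilde g(z,\sigma)|\le C_j\lambda^{N+1}|\sigma|^{-j}$ for every $j$. We have
$\Pi_\lambda v=\Pi_\lambda(gu)$, and the partial Fourier transform of $gu$ is a
constant times $\int\tilde g(z,\sigma)\tilde u(z,\tau-\sigma)\,d\sigma$. When
$|\tau|\notin[\lambda/4,4\lambda]$, only $|\sigma|\ge\lambda/4$ contributes to
this integral. So Young's inequality, with $j$ large, gives
\[
\|\Pi_\lambda v\|\le C_j\lambda^{N+2-j}\|u\|\le C\lambda^{-k}\|u\| .
\]

Combining this with Lemmas \ref{basic}, \ref{energy} and \ref{weight}, we obtain
\[
\lambda\|z^kv\|^2+\lambda^{1-k}\|v\|^2\le
C\big(\|e^\Phi E_ku\|\,\|v\|+(\log\lambda)^{2k+2}\|z^kv\|^2
+\lambda^{1-k}\|u\|^2\big).
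\]
For large $\lambda$ the middle term on the right is absorbed by the first term
on the left. What remains is
$\|v\|^2\le C(\lambda^{k-1}\|e^\Phi E_ku\|\,\|v\|+\|u\|^2)$, which implies
\eqref{carleman}.
\end{proof}

\section{Microlocalization and smoothing}

It remains to apply \eqref{carleman} to the dyadic pieces of a distribution.
We use the following standard facts; see [H2], Proposition 8.1.3 and
Section 18.1, in particular Theorem 18.1.31.
\begin{enumerate}
\item[(a)] If $w$ has compact support and the direction $\xi_0$ does not occur
in its wave front set, then $\hat w$ decreases rapidly in a conic
neighborhood of $\xi_0$.
\item[(b)] A pseudodifferential operator $A$ of order zero preserves
microlocal $H^r$ regularity, and $Aw$ is microlocally smooth in any open cone
in which the full symbol of $A$ vanishes for large $|\xi|$. A distribution
which is microlocally in $H^r$ at all points over an open set $V$ lies in
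$H^r_{\rm loc}(V)$.
\item[(c)] If $E$ has order two and $Eu\in H^s_{\rm loc}(V)$, then $u$ is
microlocally in $H^{s+2}$ at each point over $V$ where $E$ is elliptic.
\end{enumerate}

\begin{defin}
Let $\mathcal K$ be the space of compactly supported distributions on $\R^3$
whose wave front set does not meet $\{\tau=0\}$. Fix
$\omega\in C_0^\infty(\{\frac12<|\tau|<3\})$ with $\omega=1$ for
$\frac34\le|\tau|\le\frac52$. For $w\in\mathcal K$ and $\lambda=1,2,4,\dots$
define $w_\lambda$ by $\widehat{w_\lambda}=\omega(\tau/\lambda)\hat w$.
\end{defin}

Differential operators with smooth coefficients preserve $\mathcal K$. If
$w\in\mathcal K$, then $\hat w$ has polynomial growth and, by (a), it
decreases rapidly in some cone $|\zeta|\ge B|\tau|$, where $B=B(w)>0$. The
next lemma is the usual dyadic description of local Sobolev regularity,
adapted to $\mathcal K$.

\begin{lemma}\label{dyadic}
Let $w\in\mathcal K$. Then $w_\lambda$ is a Schwartz function and
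$\|w_\lambda\|=O(\lambda^m)$ for some $m$. If $r\in\R$ and
$\varrho,\varrho'\in C_0^\infty$ with $\varrho'=1$ near $\supp\varrho$, then
\[
\varrho'w\in H^r\ \Longrightarrow\
\sum_\lambda\lambda^{2r}\|\varrho w_\lambda\|^2<\infty\ \Longrightarrow\
\varrho w\in H^r .
\]
\end{lemma}

\begin{proof}
Each derivative of $\hat w$ is the transform of an element of $\mathcal K$, so
it decreases rapidly on the support of $\omega(\tau/\lambda)$. Thus $w_\lambda$
is a Schwartz function. On the part of this support where
$|\zeta|\le B|\tau|$, the size of $|\xi|$ is comparable to $\lambda$. This gives
the bound for $\|w_\lambda\|$, and shows that
$\sum\lambda^{2r}\|w_\lambda\|^2<\infty$ whenever $w\in\mathcal K\cap H^r$.

For the first implication, the last remark applies to $\varrho'w$, so we need
only consider $y=(1-\varrho')w$. Multiplying $\widehat{y_\lambda}$ by
$\chi(\zeta/(3B\lambda))$, with $B=B(y)$, changes $y_\lambda$ by
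$O(\lambda^{-\infty})$ in $L^2$. The result is the convolution of $y$ with
$\lambda^3K(\lambda\,\cdot)$ for a fixed Schwartz function $K$. It is
$O(\lambda^{-\infty})$ on $\supp\varrho$, which has positive distance from
$\supp y$. Hence $\|\varrho y_\lambda\|=O(\lambda^{-\infty})$.

For the second implication, let
$A_\lambda=\{\lambda\le|\tau|\le2\lambda,\ |\zeta|\le B|\tau|\}$ with
$B=B(\varrho w)$. Outside $\bigcup A_\lambda$ the function
$\widehat{\varrho w}$ decreases rapidly. For $\xi\in A_\lambda$,
\[
\widehat{\varrho w}(\xi)-\widehat{\varrho w_\lambda}(\xi)
=c\int\hat\varrho(\xi-\xi')\big(1-\omega(\tau'/\lambda)\big)\hat w(\xi')\,d\xi'
=O(\lambda^{-\infty}),
\]
because on the support of the integrand $|\xi-\xi'|\ge\lambda/4$, and hence
also $|\xi'|\le C|\xi-\xi'|$. Since $A_\lambda$ has volume $O(\lambda^3)$, we
conclude that
$\|\varrho w\|_r^2\le C+C\sum\lambda^{2r}\|\varrho w_\lambda\|^2$.
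\end{proof}

\begin{proof}[Conclusion of the proof of Theorem C]
Let $P\in U$. Choose $\theta\in C_0^\infty(U)$ equal to $1$ on an open
neighborhood $V$ of $P$, and choose $R$ so that $|z|<R$ on $\supp\theta$.

We first reduce to the case $u\in\mathcal K$. Let $\Gamma$ be a Fourier
multiplier with a smooth symbol which, for $|\xi|\ge1$, is homogeneous of
degree zero, equals $1$ for $|\zeta|\le2R|\tau|$, and vanishes for
$|\zeta|\ge3R|\tau|$. By (b), $u'=\theta\Gamma(\theta u)$ belongs to
$\mathcal K$. On $V$ we have $u-u'=(I-\Gamma)(\theta u)$. This is microlocally
smooth where $|\zeta|<2R|\tau|$, and $E_k$ is elliptic at all other points
over $V$. So (b) and (c) give $u-u'\in H^{s+2}_{\rm loc}(V)$, and therefore
$E_ku'\in H^s_{\rm loc}(V)$. Replacing $u$ by $u'$, we may assume that
$u\in\mathcal K$, that $u$ is supported in $|z|<R$, and that
$f=E_ku\in\mathcal K\cap H^s_{\rm loc}(V)$.

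The map $u\mapsto u_\lambda$ is a convolution in $t$, and the coefficients of
$E_k$ do not depend on $t$. Hence $u_\lambda\in\mathcal S_R$ and
$E_ku_\lambda=f_\lambda$.

Choose $\varrho,\varphi_0,\varrho'\in C_0^\infty(V)$, with values in $[0,1]$,
such that $\varrho=1$ near $P$, $\varphi_0=1$ on $\supp\varrho$, $\varrho'=1$
on $\supp\varphi_0$, and $\varphi_0$ is admissible. (For $\varphi_0$ take the
product of a function of $t$ and a function of $z$ which is constant near
$z=0$.) If $N>0$ and $\varphi=N\varphi_0$, then
\[
\lambda^N\varrho\le\lambda^\varphi\le\lambda^N\varrho'+1 .
\]
Thus Proposition \ref{main} gives, for all large $\lambda$,
\[
\lambda^{s-k+1}\|\varrho u_\lambda\|\le C_N\lambda^s\|\varrho'f_\lambda\|
+C_N\lambda^{s-N}\big(\|f_\lambda\|+\lambda^{1-k}\|u_\lambda\|\big).
\]
By Lemma \ref{dyadic} the first term on the right is square summable over
$\lambda=1,2,4,\dots$, and so is the second once $N$ is fixed large enough.
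The same lemma now shows that $\varrho u\in H^{s-k+1}$. Since $P$ was
arbitrary, the original distribution lies in $H^{s-k+1}_{\rm loc}(U)$.

Hypoellipticity follows by letting $s\to\infty$. Finally, let
$\varrho,\varrho'$ be as in \eqref{sob}. By what we have proved,
$u\mapsto\varrho u$ maps the Banach space
$\{u\in H^{-s_0}:\varrho'E_ku\in H^{s_1+k-1}\}$ into $H^{s_1}$. The closed
graph theorem gives \eqref{sob} with $s_2=s_1+k-1$.
\end{proof}

\end{document}
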